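\documentclass[showpacs,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ein}{\mathrm{Ein}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Exact Superscaling of the Largest Percolation Cluster on Rectangular Domains:}
In the Letter \cite{WYIH}, Watanabe, Yukawa, Ito, and Hu (WYIH) fitted data for percolation on $RL\times L$ rectangles to ``superscaling'' forms. The aspect ratio enters the existence probability $E_p$ through $R^{a}$ and the percolation probability $P$ through $R^{b}$, with $a=0.14$ and $b=0.05$. Pruessner and Moloney (PM) \cite{PM} objected that symmetry between the two sides would force $b=3/8$. Watanabe and Hu \cite{Reply,WH} supported the fitted values with numerical mapping functions and traced the disagreement to the definition of $P$: one may count all clusters that join the top to the bottom, or only the largest cluster. Here we determine the large-$R$ behavior for both definitions, with proof. The first has $b=0$. For the second we obtain an exact data collapse of the whole distribution, uniformly over the critical window and the supercritical phase.

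Let the bonds of the square lattice be open with probability $\rho$. The rectangle has $RL$ columns and $L$ rows of sites, and $V=RL^2$. Let $P$ be the mean fraction of sites in {\it spanning} (top to bottom) clusters, $M$ the mass (number of sites) of the largest cluster, $P_{\max}=\E M/V$, and $E_h$ the probability of a left--right crossing. Let $\pi(r)$ be the probability that a site of the plane is connected to distance $r$, and put $s(r)=r^2\pi(r)$ and $s=s(L)$. Let $\xi(\rho)$ be Kesten's correlation length \cite{Kesten87}, with $\xi(1/2)=\infty$. We fix any $K$ and assume that
\begin{equation}
1/2\le\rho<1\qquad\text{or}\qquad L\le K\xi(\rho).
\label{range}
\end{equation}
Finally, break a stick of length $x$ at the points of a Poisson process of unit rate, and let $Y_x$ be the length of the longest piece.

{\it Theorem.} For large $L$ there are positive numbers $\kappa$, $\alpha$, $\theta$, depending only on $L$ and $\rho$, with the following property. Put $x=\alpha R$. As $\min(L,R)\to\infty$, uniformly in the range (\ref{range}),
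\begin{equation}
\int_0^\infty\!\big|\Pr(\kappa M\le y)-\Pr(Y_x\le y)\big|\,dy=o(\min\{1,x\}),
\label{main}
\end{equation}
\begin{equation}
E_h=e^{-x}+o(1),\qquad P=\theta\,[1+O(1/R)].
\label{EP}
\end{equation}
Here $\theta\asymp\pi(L)$, where $\asymp$ means equality up to bounded factors. If $L/\xi$ is bounded, then $\alpha\asymp1$ and $\kappa\asymp1/s$. If $L/\xi\to\infty$, then $\alpha\to0$ and $\kappa\theta L^2/\alpha\to1$.

With $k-1$ break points the longest piece has mean $(x/k)\sum_{i\le k}1/i$. Averaging over $k$ gives $\E Y_x=\Ein(x)=\int_0^x(1-e^{-t})\,dt/t$. Thus in the critical window $\kappa M-\ln(\alpha R)$ has the Gumbel limit $\exp(-e^{-y})$, and
\[
P_{\max}=\frac{\ln(\alpha R)+0.577\ldots+o(1)}{\kappa RL^2}\asymp\pi(L)\frac{\ln R}{R},
\]
while $P$ saturates at $\theta$. In the whole range (\ref{range}) the two definitions are related by a formula with no free parameter,
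\begin{equation}
\frac{P_{\max}}{P}=\frac{\Ein(-\ln E_h)}{-\ln E_h}+o(1).
\label{ratio}
\end{equation}
By duality, $1-E_h$ is $E_p$ at density $1-\rho$ on a rectangle with one more row and one fewer column. At the dual of the effective critical density, where $E_p=1/2$, the ratio (\ref{ratio}) therefore tends to $0.850\ldots$

A crossover to one-dimensional behavior in long strips was predicted by scaling arguments \cite{GKD}, and elongated critical systems have been simulated \cite{MA,MP}. The density of critical spanning clusters in an infinite strip is known from conformal field theory \cite{SKDZ}. Rigorous work gives the order of magnitude and the tails of $M$ in boxes \cite{BCKS,BC,Kiss}. Gumbel statistics are known for the largest finite cluster at fixed $\rho\ne1/2$ \cite{Bazant,HR}. We know of no earlier limit law for $M$ on long rectangles in the critical window, and of none that is uniform in $\rho$. Our proof uses positive matrices indexed by open paths, an idea from Kesten's construction of the incipient infinite cluster \cite{Kesten86}. It also uses renewal on a macroscopic scale, as in \cite{DM}, and resampling inside circuits, as in \cite{BC}. The new step is to control these matrices at the first singularity in a field conjugate to the cluster mass, uniformly in $L$ and $\rho$.

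It suffices to prove the theorem along sequences $(L,\rho,R)$ for which either (I) $L/\xi$ is bounded, or (II) $\rho>1/2$ and $L/\xi\to\infty$. Positive constants $c$, $C$ are uniform along the sequence. We use the Harris and van den Berg--Kesten (BK) inequalities and the following standard facts \cite{Kesten87,BK,Nolin}. Under (\ref{range}), rectangles of bounded aspect ratio and size $O(L)$ have open crossings with probability at least $c$, and
\begin{equation}
\pi(r')\le C(r/r')^{1/2}\pi(r),\qquad 1\le r'\le r\le CL.
\label{arm}
\end{equation}
In case (I) they also have dual crossings with probability at least $c$. In case (II) open crossings on the scale $L$ have probability tending to one.

We begin with a bound on {\it local masses}. For a rectangle $Q$, let $U(Q)$ be the mass of its largest cluster after all its boundary sites are wired together. No cluster of a larger domain has more than $U(Q)$ sites in $Q$. Let the sides of $Q$ be of order $r\le L$. By (\ref{arm}), the wired cluster has mean mass at most $Cr\sum_{k\le Cr}\pi(k)\le Cs(r)$. The squared masses of the other clusters have mean sum at most $Cr^2\sum_{k\le Cr}k\pi(k)^2\le Cs(r)^2$. Hence $\Pr(U\ge Cs(r))\le1/e$. For the largest cluster of any finite weighted graph, $\Pr(U\ge k)\le1/e$ implies $\Pr(U\ge tk)\le e^{-t/9}$ for $t\ge1$ \cite{Hutchcroft}. This gives the first of the bounds
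\begin{equation}
\E\,e^{cU/s(r)}\le2,\qquad \E\,e^{tU/s}\le C_t .
\label{U}
\end{equation}
The second holds for an $L\times L$ square, any fixed $t$, and large $L$. To see it, partition the square into $k^2$ pieces $Q_i$ and use $U\le\sum_iU(Q_i)$, independence, and $s(L/k)\le Ck^{-3/2}s$.

Next we {\it decompose the infinite strip} of $L$ rows. Divide it into {\it blocks}, each made of three disjoint squares $Q^-,Q^0,Q^+$. A block is {\it marked} if $Q^-$ and $Q^+$ both have open vertical crossings. Marks are independent and have probability at least some constant $\delta\in(0,1)$. In a marked block, the {\it left path} $\gamma$ is the leftmost crossing of $Q^-$, with law $p(\gamma)$, and $\gamma'$ is the rightmost crossing of $Q^+$. The region strictly between them is a {\it link}. The region from $\gamma'$ to the next left path $\tilde\gamma$, both included, is a {\it bead}. The beads are independent and identically distributed. Given the beads, the links carry unconditioned percolation.

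A link and the following bead form a {\it step}. The steps are stationary and 1-dependent, and a step depends on the past only through its initial path $\gamma$. A step is {\it cut} if $\gamma\not\leftrightarrow\tilde\gamma$, and we put $\eta=\Pr(\text{cut})$. Let $m$ and $\tilde m$ be the numbers of sites of the step joined to $\gamma$ and to $\tilde\gamma$. Let $X\ge m,\tilde m$ be the largest number of its sites in one cluster. By planarity these quantities are determined inside the step. Writing $\E_\gamma$ for the expectation given $\gamma$, we define a finite matrix and two vectors:
\begin{align*}
T_z(\gamma,\tilde\gamma)&=\E_\gamma[e^{zm};\ \text{not cut},\ \tilde\gamma],\\
u_z(\tilde\gamma)&=\E[e^{z\tilde m};\ \text{cut},\ \tilde\gamma],\\
v_z(\gamma)&=\E_\gamma[(e^{zm}-1)/z].
\end{align*}

The matrix $T_z$ is {\it comparable to a matrix of rank one}. Let $\mu$ be the number of sites of the link joined to $\gamma$ or $\gamma'$, and let $W_z(\gamma,\gamma')=\E[e^{z\mu};\gamma\leftrightarrow\gamma']$, given the two paths. Let $\mu^-$ count the sites of the link joined to $\gamma$ within $Q^-$, and $\mu^+$ those joined to $\gamma'$ within $Q^+$. Put $w_z(\gamma)=\E_\gamma e^{z\mu^-}$ and $\hat w_z(\gamma')=\E_{\gamma'}e^{z\mu^+}$. For $0\le z\le C/s$ the Harris inequality gives $W_z\ge cw_z\hat w_z$.

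For the reverse bound, reveal the two clusters counted by $\mu^\pm$. Any further site of $Q^\pm$ counted by $\mu$ reaches the boundary of its square through unrevealed bonds. So $\mu-\mu^--\mu^+$ is dominated by $U(Q^0)$ plus two independent copies of $U$. By (\ref{U}) and the Cauchy--Schwarz inequality, every event $\mathcal E$ in $Q^0$ satisfies
\begin{equation}
\E[e^{z\mu};\mathcal E]\le Cw_z(\gamma)\hat w_z(\gamma')\Pr(\mathcal E)^{1/2}.
\label{link}
\end{equation}
Thus $W_z\asymp w_z\hat w_z$. Now $T_z=W_zB_z$, where $B_z(\gamma',\tilde\gamma)$ is the corresponding weight of a bead whose two paths are joined. With $d_z=\hat w_zB_z$ we obtain
\begin{equation}
T_z(\gamma,\tilde\gamma)\asymp w_z(\gamma)\,d_z(\tilde\gamma),\qquad \partial_zT_z\ge cs\,T_z .
\label{rank}
\end{equation}
The second bound holds entrywise. Indeed, a central site of $Q^0$ is joined to $\gamma$ with probability at least $c\pi(L)$, so $\E_\gamma m\ge cs$ and $\E\mu\ge cs$, and Harris gives $\partial_zW_z\ge(\E\mu)W_z$.

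Let $\lambda(z)$ be the Perron root of $T_z$, taken to be infinite if an entry is infinite, and {\it define}
\[
\kappa=\sup\{z\ge0:\lambda(z)\le1\}.
\]
The row sums of $T_0$ lie in $[c,1)$, so $c\le\lambda(0)<1$. Let $l_0$ be the left Perron vector of $T_0$, normalized to a probability. Since $T_0(\gamma,\tilde\gamma)\le p(\tilde\gamma)$, we have $l_0\le p/\lambda(0)$. Therefore $1-\lambda(0)=\sum_\gamma l_0(\gamma)\Pr_\gamma(\text{cut})\le C\eta$. By (\ref{rank}), $\lambda(z)\ge e^{csz}\lambda(0)$, and hence
\begin{equation}
\kappa s\le C\eta .
\label{kappa}
\end{equation}
Monotone convergence gives $\lambda(\kappa)\le1$. By (\ref{rank}), $T_\kappa$ has a right Perron vector $h\asymp w_\kappa$.

We now show that {\it long steps are suppressed} even slightly beyond $\kappa$. In a run of $j$ blocks, let $N_j$ count the sites joined to the left or right end. Put $Z_j(z)=\E[e^{zN_j};\text{horizontal crossing}]$, so that $Z_{i+j}\le Z_iZ_j$. By Harris, requiring the first and last blocks to be marked reduces $Z_j$ by at most a factor $\delta^2$. On that event the run consists of an initial part up to the first left path $\gamma$, some uncut steps, and a final part beyond the last left path $\tilde\gamma$.

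At $z=\kappa$ the final part contributes at most $Ch(\tilde\gamma)$, by the argument for (\ref{link}). Since $T_\kappa h\le h$, the kernel $T_\kappa(\gamma,\tilde\gamma)h(\tilde\gamma)/h(\gamma)$ defines a possibly killed chain of steps, which stops in a given block at most once. So the steps and the final part contribute at most $Ch(\gamma)$, after summing over the number of steps. Including the initial part gives $Z_j(\kappa)\le C\,\E e^{2\kappa U}\le C$. Choose $j_0$ with $C+1\le(1-\delta)^{-j_0/2}$. By (\ref{U}), $Z_{j_0}(z_*)\le C+1$ for $z_*=\kappa+c/s$ with $c$ small. Therefore $Z_j(z_*)\le C(1-\delta)^{-j/2}$ for all $j$.

Consider a step that contains $j$ unmarked blocks. A cluster occupies a run of these blocks and crosses that run once its two extreme blocks are removed. Its mass in the $j$ blocks is at most the variable $N$ of the shortened run plus six variables $U$. Summing over runs bounds the exponential of $z_*$ times this mass by an increasing variable of mean at most $C(j+1)^2(1-\delta)^{-j/2}$. By Harris, the absence of marks multiplies this mean by at most $(1-\delta)^j$, so the sum over $j$ is bounded. The first block of the step contributes at most $Cw_z(\gamma)$, as in (\ref{link}). Its last square, together with a factor $w_*(\tilde\gamma)=w_{z_*}(\tilde\gamma)$, contributes at most $C\,\E e^{2z_*U}$. We conclude that
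\begin{equation}
\E_\gamma[e^{zX}w_*(\tilde\gamma)]\le Cw_z(\gamma),\qquad 0\le z\le z_* .
\label{step}
\end{equation}
Also $\sum_\gamma p(\gamma)w_*(\gamma)\le C$ by (\ref{U}), so $\E e^{z_*X}\le C$.

These bounds give a {\it uniform spectral gap} in the norm $\|f\|=\max|f|/w_*$. By (\ref{step}), $T_z$, $v_z/s$, and $u_z$ (in the dual norm) are analytic and bounded for ${\rm Re}\,z\le\kappa+c/s$, with a smaller $c$. In particular $\kappa>0$ and $\lambda(\kappa)=1$. Let $l$ be the left Perron vector with $lh=1$. Then $l\asymp d_\kappa\ge d_0$, so $l\mathbf1\ge c$, and $lw_*\le C$ by (\ref{step}).

By (\ref{rank}), all rows of the Markov kernel $T_\kappa(\gamma,\tilde\gamma)h(\tilde\gamma)/h(\gamma)$ are comparable. Doeblin's argument and (\ref{step}) give $\|T_\kappa^k-hl\|\le C(1-c)^k$. Moreover $\lambda'(\kappa)=l(\partial_zT_\kappa)h\asymp s$, by (\ref{rank}) and Cauchy's estimate. Perturbation of this simple eigenvalue \cite{Kato} yields
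\begin{equation}
(1-T_z)^{-1}=\frac{hl}{\lambda'(\kappa)(\kappa-z)}+O(1),\quad |z-\kappa|\le\frac cs,
\label{pole}
\end{equation}
with an analytic remainder. In case (I), a dual crossing of $Q^0$ shows that $T_0\mathbf1\le1-c$ and $\eta\ge c$. Then $c\le l(T_\kappa-T_0)\mathbf1\le C\kappa s$, so $\kappa\asymp1/s$.

In case (I) we must also {\it exclude other poles} on the line ${\rm Re}\,z=\kappa$. We claim that for fixed $\tau$ and large $L$,
\begin{equation}
|T_{\kappa+it}|\le(1-c_\tau)T_\kappa,\qquad c/s\le|t|\le\tau\kappa,
\label{aper}
\end{equation}
entrywise. It suffices to prove this for $W$. Let $\Pr^*$ be the law of the link weighted by $e^{\kappa\mu}1_{\gamma\leftrightarrow\gamma'}$. Put $r=\lfloor\epsilon L\rfloor$ with $\epsilon$ small, and let $\Lambda_k$ be the box of radius $k$ at the center of $Q^0$. Let $\Gamma$ be the outermost open circuit around $\Lambda_{3r}$ in $\Lambda_{4r}$, and let $S$ count the sites inside $\Gamma$ that are joined to it.

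The event $\mathcal G$ that $\Gamma$ exists and is joined to both $\gamma$ and $\gamma'$ is increasing. Hence $\Pr^*(\mathcal G)\ge\Pr(\mathcal G)\ge\epsilon^{C_1}$ for a constant $C_1$. Call $\Gamma$ {\it tame} if $\E[e^{cS/s(r)}|\Gamma]\le\epsilon^{-3C_1}$. Since $S\le U(\Lambda_{4r})$, Eqs.~(\ref{U}) and (\ref{link}) show that $\Gamma$ exists and is not tame with $\Pr^*$-probability at most $C\epsilon^{3C_1/2}$. So $\Pr^*(\mathcal G,\text{tame})\ge\epsilon^{C_1}/2$. Because $c\epsilon^2s\le s(r)\le C\epsilon^{3/2}s$, a tame circuit satisfies
\[
\E[e^{\kappa S}|\Gamma]\le2,\qquad \E[S^4|\Gamma]\le Cs(r)^4\ln^4(1/\epsilon).
\]
Given $\Gamma$, let $\mathcal D$ be the event that a dual circuit surrounds $\Lambda_r$ in $\Lambda_{2r}$. By Harris, each site contributes a nonpositive amount to ${\rm Cov}(S,1_{\mathcal D})$. Each site of $\Lambda_r$ contributes at most $-c\pi(r)$. Hence ${\rm Var}(S|\Gamma)\ge cs(r)^2$.

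Now condition on the bonds on and outside a tame $\Gamma$, with $\mathcal G$ occurring. Then $\mu-S$ is fixed, and the law of $S$ under $\Pr^*$ has density at least $1/2$ with respect to its unweighted law. Let $\phi$ be its characteristic function, and let $S'$ be an independent unweighted copy of $S$. Then
\begin{align*}
1-|\phi(t)|^2&\ge\tfrac14\E[1-\cos t(S-S')\,|\,\Gamma]\\
&\ge ct^2s(r)^2-Ct^4s(r)^4\ln^4(1/\epsilon).
\end{align*}
For $\epsilon$ small depending on $\tau$, the right side is at least $c\epsilon^4$. Averaging over the conditioning proves (\ref{aper}). Consequently $(1-T_z)^{-1}$ and $s^{-1}\partial_z(1-T_z)^{-1}$ are bounded by $C_\tau$ on these segments.

We can now find the {\it tail of the cluster mass}. Let $\mathcal C$ be the cluster of the final path $\tilde\gamma$ of a given step, and put $\nu(y)=\Pr(\text{cut},\ \kappa|\mathcal C|>y)$. On the event that the step is cut, $|\mathcal C|$ is $\tilde m$ plus the masses $m$ of the following steps, up to and including the next cut one. We telescope $e^{z|\mathcal C|}-1$ over these steps. For $z=\kappa\zeta$ and ${\rm Re}\,\zeta<1$ this gives
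\begin{align*}
\int_0^\infty e^{\zeta y}\nu(y)\,dy={}&\kappa\,u_z(1-T_z)^{-1}v_z\\
&+\kappa\,\E[(e^{z\tilde m}-1)/z;\ \text{cut}].
\end{align*}
By (\ref{pole}), near $\zeta=1$ this equals $A/(1-\zeta)$ plus an analytic remainder $O(\kappa s)$, where
\[
A=(u_\kappa h)(lv_\kappa)/\lambda'(\kappa),\qquad c\eta\le A\le C .
\]
The lower bound uses $h\ge c$, $v_\kappa\ge cs$, and $l\mathbf1\ge c$. By (\ref{kappa}), the remainder divided by $A$ is bounded, and so is its derivative. This extends to $\zeta=1+it$, $|t|\le\tau$, for each fixed $\tau$, far enough along the sequence. In case (I) we use (\ref{aper}). In case (II) we have $\eta\to0$, so the segment eventually lies in the disk of (\ref{pole}).

The Wiener--Ikehara argument \cite{Korevaar} is then uniform. Put $\varphi(y)=e^y\nu(y)/A$, and let $k_\tau$ be the Fej\'er kernel with Fourier transform $(1-|t|/\tau)_+$. The integral $\int_0^\infty[\varphi(y')-1]k_\tau(y-y')\,dy'$ is a Fourier integral of the remainder over $[-\tau,\tau]$. Integration by parts bounds it by $C_\tau/(1+y)$. Since $\nu$ is nonincreasing and at most $\eta$, taking $\tau=1$ gives $\varphi\le C$. Centering the kernel at $y\pm\tau^{-1/2}$ then gives $|\varphi(y)-1|\le C\tau^{-1/2}+C_\tau/y$. Thus $\nu(y)\le CAe^{-y}$ for all $y$, and
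\begin{equation}
\nu(y)=[1+o(1)]Ae^{-y}\qquad(y,L\to\infty).
\label{tail}
\end{equation}
We {\it define} $\alpha=A\Pr(\text{marked})/3$. In case (I), $\alpha\asymp\eta\asymp1$.

In case (II) the {\it cuts are rare}. Blocks are marked with probability tending to one, and $\max_\gamma\Pr_\gamma(\text{cut})\to0$. Two given neighboring steps are therefore both cut with probability $o(\eta)$. By 1-dependence and the Chen--Stein bound \cite{AGG}, the cuts converge on the scale of $1/\eta$ steps to a Poisson process of unit rate. Put $\bar m=\E m\asymp s$. Since $\E m^2\le Cs^2$, Kolmogorov's inequality applied to even and odd steps gives, in probability as $k\to\infty$,
\begin{equation}
\max_{i\le k}|m_1+\dots+m_i-i\bar m|=o(ks).
\label{LLN}
\end{equation}
Condition on a given step being cut. This step and the next contribute a mass $O(s\ln(1/\eta))$ in probability, by (\ref{step}). The next step is uncut with probability tending to one, and later steps are independent of the conditioning. So $\eta|\mathcal C|/\bar m$ is asymptotically exponential with mean one.

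Let $k_1$ and $k_2$ be subsequential limits of $\kappa\bar m/\eta\le C$ and $A/\eta\ge c$. Then $\nu(y)/\eta\to e^{-y/k_1}$, and (\ref{tail}) requires $e^{-y/k_1}\sim k_2e^{-y}$ as $y\to\infty$. Hence $k_1=k_2=1$, that is,
\begin{equation}
\kappa\bar m\sim\eta\sim3\alpha\qquad\text{in case (II)}.
\label{rare}
\end{equation}

For the {\it percolation probability of WYIH}, let $\theta$ be the density of spanning sites in the strip. The crossing bounds give $\theta\asymp\pi(L)$. Suppose that a site is spanning in the strip but not in the rectangle. Then it is joined to an end of the rectangle, and every block between it and that end is unmarked. A block at distance $j$ from the nearer end contains on average at most $Cs(1-\delta)^j$ such sites. Hence $|P-\theta|V\le Cs$, which is the second formula in (\ref{EP}).

In an uncut step, $m$ counts exactly the spanning sites. In a cut step their number is bounded by a sum of variables $U$ with second moment at most $Cs^2$. So in case (II), $\bar m=3L^2\theta[1+o(1)]+O(s\sqrt\eta)$. With (\ref{rare}) this gives $\kappa\theta L^2\sim\alpha$.

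It remains to treat the {\it largest cluster}. Put $n=R/3$. Passing to a subsequence, we may assume that $x$ converges or tends to infinity.

If $x$ converges, we are in case (II) and $n\eta\sim x$. The rectangle contains $n[1+o(1)]$ complete steps, and the largest of their variables $X$ is $O(s\ln n)$ in probability. The two end pieces have mass $O(s)$ in probability and are crossed with probability tending to one. The Poisson limit for the cuts gives $E_h=e^{-x}+o(1)$. Together with (\ref{LLN}), it shows that $M/(n\bar m)$ and $Y_x/x$ have the same limit law. Since $M$ is at most the sum of $U$ over the squares, $M/(n\bar m)$ has a bounded second moment. As $\kappa n\bar m\sim x$, Eq.~(\ref{main}) follows.

Now let $x\to\infty$. In both cases $\alpha\asymp\eta$. A run of $\ell$ blocks contains $c\ell$ complete steps except with probability $Ce^{-c\ell}$, and alternate steps are cut independently. So the run is crossed with probability at most $Ce^{-c\eta\ell}$, and in particular $E_h\to0$. For large $y$ take $\ell=\lceil C_2y/\eta\rceil$, with $C_2$ so large that a run of $\ell$ blocks is crossed, or has no mark, with probability at most $Ce^{-3y}$.

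Call a cluster {\it large} if its mass exceeds $y/\kappa$. By (\ref{tail}), a given block contains the first left path of a large cluster of the strip with probability $[3+o(1)]\alpha e^{-y}$. A large cluster with no left path lies inside one step. By (\ref{kappa}) and (\ref{step}), a given step contains one with probability at most $Ce^{-y-cy/\eta}=o(\alpha e^{-y})$. Let $q$ be the probability that a rectangle of $D$ blocks contains a large cluster. Then
\begin{equation}
\begin{split}
q&\le(D+2\ell)[3+o(1)]\alpha e^{-y}+Ce^{-3y},\\
\frac{q}{1-q}&\ge(D-2\ell)[3+o(1)]\alpha e^{-y}-Ce^{-3y}.
\end{split}
\label{q}
\end{equation}
The first line is a union bound over the rectangle extended by $\ell$ blocks at each end. For the second, BK bounds the mean number of large clusters in the rectangle by $\sum_{k\ge1}q^k$. These include every large cluster of the strip whose first left path lies in the inner $D-2\ell$ blocks, unless it crosses an outer run of $\ell$ blocks. By BK again, the mean number of such exceptions is at most $Ce^{-3y}$.

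Take $D=\lfloor n/\sqrt x\rfloor$ and $\frac34\ln x\le y\le2\ln x$. Then $\ell=o(D)$ and $q\sim\sqrt x\,e^{-y}\to0$. Independence of $\lfloor n/D\rfloor$ disjoint pieces gives an upper bound on $\Pr(\kappa M\le y)$. For a lower bound, cover the rectangle by $\lceil n/D\rceil$ pieces, extend each by $\ell$ blocks at both ends, and apply Harris. Every cluster lies in an extended piece except with probability $C\sqrt x\,e^{-3y}$. The two bounds give
\[
\Pr(\kappa M\le y)=\exp\{-[1+o(1)]xe^{-y}\}+O(1/x).
\]
Smaller $y$ are controlled by monotonicity. For larger $y$, the first line of (\ref{q}) with $D=\lceil n\rceil$ gives $\Pr(\kappa M>y)\le C(x+y)e^{-y}$. Hence the distribution function of $\kappa M-\ln x$ converges in $L^1$ to $\exp(-e^{-y})$.

The same holds for $Y_x-\ln x$. Its convergence in law is classical \cite{Darling}, its mean $\Ein(x)-\ln x$ converges to the Gumbel mean, and $\Pr(Y_x>y)\le(1+x)e^{-y}$. This proves (\ref{main}) and the theorem. Equation (\ref{ratio}) follows from $\kappa\theta V\sim x$ in case (II). In case (I) both of its sides tend to zero.

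The data collapse sought in \cite{WYIH,Reply} thus exists for the largest cluster, in the variable $x=\alpha R$ and with an explicit scaling function. The same variable governs the crossing probability, while the spanning density saturates. We have not determined how $\alpha$ varies with $\rho$, so the slope exponent $a$ is not evaluated here. The law of $M$ for $\rho<1/2$ and $L\gg\xi$ also lies outside the theorem.

\vskip 2mm
\noindent PACS numbers: 05.50.+q, 64.60.ah, 02.50.$-$r

\begin{thebibliography}{99}
\bibitem{WYIH} H. Watanabe, S. Yukawa, N. Ito, and C.-K. Hu, Phys. Rev. Lett. {\bf 93}, 190601 (2004).
\bibitem{PM} G. Pruessner and N. R. Moloney, Phys. Rev. Lett. {\bf 95}, 258901 (2005).
\bibitem{Reply} H. Watanabe and C.-K. Hu, Phys. Rev. Lett. {\bf 95}, 258902 (2005).
\bibitem{WH} H. Watanabe and C.-K. Hu, arXiv:0809.3636.
\bibitem{Kesten87} H. Kesten, Commun. Math. Phys. {\bf 109}, 109 (1987).
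\bibitem{GKD} Y. Gefen, Y. Kantor, and G. Deutscher, J. Phys. A {\bf 15}, L553 (1982).
\bibitem{MA} R. A. Monetti and E. V. Albano, Z. Phys. B {\bf 82}, 129 (1991).
\bibitem{MP} N. R. Moloney and G. Pruessner, Phys. Rev. E {\bf 67}, 037701 (2003).
\bibitem{SKDZ} J. J. H. Simmons, P. Kleban, K. Dahlberg, and R. M. Ziff, J. Stat. Mech. P06012 (2007).
\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten, and J. Spencer, Commun. Math. Phys. {\bf 224}, 153 (2001).
\bibitem{BC} J. van den Berg and R. Conijn, arXiv:1208.4014.
\bibitem{Kiss} D. Kiss, arXiv:1404.2118.
\bibitem{Bazant} M. Z. Bazant, Phys. Rev. E {\bf 62}, 1660 (2000).
\bibitem{HR} R. van der Hofstad and F. Redig, arXiv:math/0402169; R. van der Hofstad and W. Kager, arXiv:0705.4534.
\bibitem{Kesten86} H. Kesten, Probab. Theory Relat. Fields {\bf 73}, 369 (1986).
\bibitem{DM} L. D'Alimonte and I. Manolescu, arXiv:2510.13648.
\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. {\bf 22}, 556 (1985).
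\bibitem{Nolin} P. Nolin, Electron. J. Probab. {\bf 13}, 1562 (2008).
\bibitem{Hutchcroft} T. Hutchcroft, Probab. Theory Relat. Fields {\bf 181}, 533 (2021), Sec.~2.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{Korevaar} J. Korevaar, {\it Tauberian Theory} (Springer, Berlin, 2004), Chap.~III.
\bibitem{AGG} R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. {\bf 17}, 9 (1989).
\bibitem{Darling} D. A. Darling, Ann. Math. Stat. {\bf 24}, 239 (1953).
\end{thebibliography}

\end{document}
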